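# The least lost work of a molecular heat engine with photon recoil

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much work a molecular heat engine must lose because it recoils when it exchanges photons. A free molecule of mass $M$ is coupled to thermal radiation at temperatures $T_H>T_L$ and is driven by an arbitrary protocol acting on its internal levels. First, the entropy generation is written with the centre of mass included. Second, we prove that, for large $M$, the work lost per unit of work delivered is at least $2(T_L/T_H)\sqrt{k_BT_H/Mc^2}$ to leading order, however slowly the engine runs. The bound covers a spin-1/2 under arbitrary coherent control and any finite number of levels under incoherent control. It also covers coherent multilevel engines whose internal state stays uniformly of full rank. Finally, a spin-1/2 cycle is shown to attain the bound, so the constant is exact.

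## Introduction

The first law fixes the energy balance of an engine, and the second law fixes how much of the absorbed heat can become work. An engine that absorbs heat $Q_H$ and delivers work $W$ falls short of Carnot's engine by the lost work

$$W^{lost}=\eta_CQ_H-W,\qquad \eta_C=1-T_L/T_H .$$

In the usual models of molecular engines, such as the spin-1/2 engine of Geva and Kosloff [1], $W^{lost}/W$ tends to zero when the cycle is slowed down.

Lucia and Açıkkalp [2] evaluated the external and internal lost works of a given spin-1/2 cycle. They also argued that a loss survives without friction, since each photon changes the motion of the centre of mass. Their estimates of this "energy footprint" are of first order in $1/M$. They did not determine whether a suitable cycle could avoid it.

Related work falls into four groups.

1. Einstein [3] showed that recoil and Doppler drag bring a molecule into equilibrium with a single radiation field; see [4] for a modern treatment.
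2. Heat carried by kinetic energy keeps particular Brownian engines below the Carnot efficiency [5–7]. This is the closest known mechanism to ours.
3. General refinements of Carnot's bound involve the power [8–10], the size of the baths [11], or the trajectory of the state [12]. They allow $\eta_C$ for a slow engine between two large baths.
4. Doppler effects have been studied for engines moving at a prescribed velocity [13–15]. There the motion is a resource that does not fluctuate.

To our knowledge, no limit due to recoil has been established that holds for all protocols. In this paper we find it, with its exact leading constant:

$$\eta_{\max}=\eta_C\,[1-\lambda+o(\lambda)],\qquad \lambda=2\,\frac{T_L}{T_H}\sqrt{\frac{k_BT_H}{Mc^2}},\qquad M\to\infty. \tag{1}$$

The unavoidable loss is thus of order $M^{-1/2}$, and it does not depend on the level spacings or the coupling strengths. The difficulty is the lower bound on the loss, because a protocol may drive the motion out of equilibrium and correlate it with the internal levels.

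## Recoil and irreversibility at the quantum level

### The molecule and its radiation fields

We set $\hbar=c=k_B=1$, $\beta_{H,L}=1/T_{H,L}$, $\Delta T=T_H-T_L$ and $\varepsilon=M^{-1/2}$. The momentum of the molecule is written $q/\varepsilon$, with $q\in\mathbb R^3$. Its kinetic energy and the gradient of that energy are

$$K(q)=\frac{\sqrt{1+\varepsilon^2|q|^2}-1}{\varepsilon^2},\qquad u(q)=\nabla K=\frac{q}{\sqrt{1+\varepsilon^2|q|^2}} .$$

The relativistic form serves only to keep the velocity $\varepsilon u$ below that of light.

The molecule has $d\ge2$ internal levels. Their Hamiltonian $H(t)$ has its spectrum in $[0,\omega_+]$. The state is spatially uniform and is given by a positive $d\times d$ matrix $\rho(q)$. The internal state is $P=\int\rho\,dq$, with $\operatorname{tr}P=1$.

A *channel* couples two eigenvectors $g,e$ of $H(t)$, with gap $\omega\in[\omega_-,\omega_+]$, to one bath of temperature $T=1/\beta$. We fix $0<\omega_-<\omega_+T_L/T_H$. Absorption from the direction $n$ takes $(g,q)$ to $(e,q')$, and emission reverses this step. The photon energy $\nu$ follows from energy conservation:

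$$q'=q+\varepsilon\omega n,\qquad \kappa=K(q')-K(q),\qquad \nu=\omega+\kappa .$$

Since $|u|\le1/\varepsilon$ and $\|\nabla^2K\|\le1$,

$$|\kappa|\le\omega,\qquad \kappa=\varepsilon\omega\,n\cdot u(q)+O(\varepsilon^2)=\varepsilon\omega\,n\cdot u(q')+O(\varepsilon^2). \tag{2}$$

The absorption and emission rates obey Einstein's relation,

$$r_+=A\,a(\nu),\qquad r_-=A\,a(\nu)e^{\beta\nu}.$$

Here $A\ge0$ is the coupling strength. Each bath has a fixed positive $C^2$ function $a$ on $[0,2\omega_+]$, equal to its spectral density times the Planck factor. Hence $r_{\min}A\le r_\pm\le r_{\max}A$ for two positive constants. The free-space law has to be made positive near $\nu=0$, a region reached only at relativistic speeds.

The directions have a probability law $\mu(dn)$, the same for all channels, whose density is even and bounded below by a positive constant. Examples are the isotropic law and the pattern $1+\cos^2\vartheta$ of a spin flip. We put $N=\int nn^{\mathsf T}\mu(dn)$, so $N>0$ and $\operatorname{tr}N=1$.

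We write $\iint$ for $\int dq\int\mu(dn)$. The Lindblad term of a channel is defined by its action on any Hermitian observable $X(q)$:

$$\frac{d}{dt}\int\operatorname{tr}X\rho=\iint\Big\{r_+\big[\rho_{gg}(q)X_{ee}(q')-\operatorname{Re}(X\rho)_{gg}(q)\big]+r_-\big[\rho_{ee}(q')X_{gg}(q)-\operatorname{Re}(X\rho)_{ee}(q')\big]\Big\}. \tag{3}$$

This is Einstein's model [3] with coherences retained. As is usual in laser cooling [16], the Doppler shift is kept in the photon energy and neglected in the length of the kick.

A *protocol* starts from the Gibbs state at $T_L$ and consists of:

1. any finite family of channels, with piecewise continuous parameters and no bound on their strengths;
2. any piecewise continuous Hamiltonian driving of the internal levels;
3. strokes $\rho(q)\mapsto\sum_lw_l\,\mathcal U_l\rho(q)\mathcal U_l^\dagger$, finitely many in a finite time, where the $w_l$ are probabilities and the $\mathcal U_l$ are internal unitaries.

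The strokes describe internal friction. None of the controls depends on $q$.

We call a protocol *incoherent* if all Hamiltonians are diagonal in one basis, the channels join vectors of that basis, and the $\mathcal U_l$ permute it. By Birkhoff's theorem, this includes every non-adiabatic stroke followed by dephasing.

### Entropy generation

For one channel, define the fluxes

$$F_+=r_+\rho_{gg}(q),\quad F_-=r_-\rho_{ee}(q'),\quad j=F_+-F_-,\quad \bar F=\tfrac12(F_++F_-),\quad J=\iint j .$$

The channel absorbs heat at the rate $\iint\nu j$. Let $Q_H$ be the total heat absorbed from the hot bath and $Q_L$ the total heat released to the cold one. The work is $W=Q_H-Q_L-\Delta E$, where $E=\operatorname{tr}PH+\langle K\rangle$.

The entropy is $S=-\int\operatorname{tr}\rho\ln\rho$. On any finite time interval, bounded rates and (2) give $e^{-C(1+K)}\le\rho\le Ce^{-K/C}$ for some $C$. This justifies the differentiations below.

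Let $p_i,|i\rangle$ be the eigenvalues and eigenvectors of $\rho(q)$, and let $p'_l,|l\rangle$ be those of $\rho(q')$. By (3), the entropy generation rate [17] of the channel, which is its contribution to $\dot S$ minus $\beta\iint\nu j$, equals

$$\sigma=\iint\sum_{i,l}|\langle g|i\rangle|^2|\langle e|l\rangle|^2\,(r_+p_i-r_-p'_l)\ln\frac{r_+p_i}{r_-p'_l}. \tag{4}$$

This eigenbasis form is standard [9,10]. It vanishes in the Gibbs state of the bath, so recoil alone generates no entropy.

The total entropy generation is $\Sigma=\Delta S-\beta_HQ_H+\beta_LQ_L$. It is the sum of the time integrals of all the $\sigma$ and of the entropy increases in the strokes. The first law gives $W^{lost}=T_L\Sigma+\Delta(E-T_LS)$. The initial state minimises $E-T_LS$ for $H(0)$, and $\|H(t)-H(0)\|\le\omega_+$. Therefore

$$W^{lost}\ge T_L\Sigma-\omega_+ . \tag{5}$$

The function $(x-y)\ln(x/y)$ is jointly convex and is at least $2(x-y)^2/(x+y)$. Applied to (4), these facts give, for every bounded real function $\alpha(q,n)$,

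$$\sigma\ge\iint j\ln\frac{F_+}{F_-}\ge\iint\frac{j^2}{\bar F}\ge\iint(2j\alpha-\bar F\alpha^2). \tag{6}$$

Bounds of this kind underlie the trade-off relations of [8,18].

### Two preliminary facts

**Lemma 1.** *There is $p_*>0$, independent of $M$ and of the protocol, such that $P(t)\ge p_*$ at all times in each of these cases:*

*(a) $d=2$ and the protocol is arbitrary;*

*(b) $d$ is arbitrary and the protocol is incoherent.*

*Proof.* Initially $P\ge p_0=e^{-\beta_L\omega_+}/d$.

(a) Let $x\le\frac12$ be the least eigenvalue of $P$, with eigenvector $v$. Driving preserves $x$, and strokes do not lower it. Use (3) with $X=|v\rangle\langle v|$.

We have $P_{gg}\ge|v_e|^2/2$ and $P_{ee}\ge|v_g|^2/2$, so the two gain terms sum to at least $Ar_{\min}/4$. The positive matrices $\iint r_+\rho(q)$ and $\iint r_-\rho(q')$ are at most $Ar_{\max}P$. By Cauchy–Schwarz, each loss term is therefore at most $Ar_{\max}\sqrt x$. Hence $x\ge\min\{p_0,(r_{\min}/8r_{\max})^2\}$.

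(b) Put $r=r_{\min}/(r_{\min}+r_{\max})$. Let $G$ be the minimum of $P(I)\,r^{|I|-d}$ over nonempty sets $I$ of levels, where $P(I)$ is the total population of $I$.

If $I$ is a minimiser, $i\in I$ and $l\notin I$, then

$$P_{ll}\ge(1/r-1)P(I)\ge(r_{\max}/r_{\min})P_{ii}.$$

So no channel carries a net flux out of $I$, and $G$ does not decrease between strokes. Strokes do not lower $G$ either, since it is concave and symmetric. Thus $P_{ii}\ge r^{d-1}p_0$. ∎

From now on, $C$ denotes a constant that depends only on $T_H,T_L,\omega_\pm,d,p_*,\mu$ and the two functions $a$. Statements about one channel are made for $A=1$; the general case follows by rescaling time. We write $\tilde\rho=e^{\beta\omega}\rho_{ee}$.

**Lemma 2.** *For every channel,*

$$\iint|j|+\int|\rho_{gg}-\tilde\rho|+\int\|\rho g-\rho_{gg}g\|+\int\|\rho e-\rho_{ee}e\|\le C\sqrt\sigma, \tag{7}$$

$$\varepsilon^2\int(\rho_{gg}+\rho_{ee})|u|^2\le C(\sigma+\varepsilon^2). \tag{8}$$

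*Proof.* The bound on $\iint|j|$ follows from (6) and Cauchy–Schwarz.

For the second term, put $f=\rho_{gg}e^{\beta K}$ and $\tilde f=\tilde\rho e^{\beta K}$. Then

$$j=a(\nu)e^{-\beta K(q)}[f(q)-\tilde f(q')].$$

Take unit vectors with $n_1-n_2+n_3=0$, and set $q_1=q+\varepsilon\omega n_1$ and $q_2=q_1-\varepsilon\omega n_2$. Then $q=q_2+\varepsilon\omega n_3$, and

$$f(q)-\tilde f(q)=[f(q)-\tilde f(q_1)]-[f(q_2)-\tilde f(q_1)]+[f(q_2)-\tilde f(q)].$$

Each bracket belongs to one allowed transition. Take absolute values and multiply by $e^{-\beta K(q)}$, which is at most $e^{\beta\omega}e^{-\beta K(q_2)}$. Integrate over $q$ and average over rotations of the triple. Each $n_i$ is then uniform, and the density of $\mu$ is bounded below. This gives $\int|\rho_{gg}-\tilde\rho|\le C\iint|j|$.

For the coherences, put $B=\sqrt\rho$ and insert $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ in (4):

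$$\begin{aligned}\frac\sigma4&\ge\iint\big[F_++F_--2\sqrt{r_+r_-}\,B_{gg}(q)B_{ee}(q')\big]\\&\ge\iint\big[r_+(\rho_{gg}-B_{gg}^2)(q)+r_-(\rho_{ee}-B_{ee}^2)(q')\big].\end{aligned}$$

The vector $\xi=Bg-B_{gg}g$ has $\|\xi\|^2=\rho_{gg}-B_{gg}^2$. The part of $\rho g=B_{gg}Bg+B\xi$ orthogonal to $g$ has norm at most $2\sqrt{\operatorname{tr}\rho}\,\|\xi\|$. Cauchy–Schwarz and the same argument for $e$ complete (7).

Finally, (6) gives $\sigma\ge4\iint(\sqrt{F_+}-\sqrt{F_-})^2$. Hence

$$\begin{aligned}C\sigma&\ge\iint\Big(e^{-\beta\kappa/4}\sqrt{\rho_{gg}(q)}-e^{\beta\kappa/4}\sqrt{\tilde\rho(q')}\Big)^2\\&\ge\iint\big[(e^{-\beta\kappa/2}-1)\rho_{gg}(q)+(e^{\beta\kappa/2}-1)\tilde\rho(q')\big].\end{aligned}$$

For $|\kappa|\le\omega_+$ we have $e^{\pm\beta\kappa/2}-1\ge\pm\beta\kappa/2+\kappa^2/C$. Average over $n$, at fixed $q$ in the first term and at fixed $q'$ in the second. By (2), the mean of $\kappa$ is $O(\varepsilon^2)$, and the mean of $\kappa^2$ is at least $\varepsilon^2|u|^2/C-C\varepsilon^4$. This proves (8). ∎

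## Irreversible thermodynamic analysis of an arbitrary protocol

**Theorem 1.** *Fix $p_*>0$ and $0<\delta_0<1$. There is $M_0$ such that, for $M\ge M_0$, every protocol with $P(t)\ge p_*$ throughout satisfies, at every time,*

$$W^{lost}\ge(1-\delta_0)\,\lambda\,W-2\omega_+ . \tag{9}$$

*In the two cases of Lemma 1, the condition on $P$ holds automatically.*

The idea is as follows. A transition whose molecules have kinetic temperature $\theta$ wastes a fraction of its entropy flux proportional to $|T-\theta|$. No $\theta$ is close to both bath temperatures. We therefore divide the loss between the baths according to $\theta$, using a bounded state function that allows $\theta$ to vary with time and from level to level.

Fix $0<\delta<\Delta T/6$. Below, $O(\cdot)$ may depend on $\delta$ and on the cutoff $R$, but never on $\varepsilon$, the state or the protocol.

### The loss in one transition

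For a cutoff $R$, to be chosen independently of $\varepsilon$, put

$$V(q)=\frac{q}{1+|q|^2/R^2},\qquad \varphi=q\cdot NV\in[0,R^2],\qquad Y=\int\varphi\rho\,dq .$$

The kinetic temperature of a channel is $\theta=Y_{gg}/P_{gg}$. Let $\hat\theta$ be the point of $[T_L,T_H]$ nearest to $\theta$, and put $D=|T-\hat\theta|$.

**Lemma 3.** *There are $R$ and $c_\delta>0$ such that, for small $\varepsilon$, the conditions $P\ge p_*$ and $D\ge\delta$ imply*

$$\sigma\ge c_\delta\varepsilon^2,\qquad \sigma\ge\varepsilon z\,|\beta\omega J|,\qquad\text{where } z=\frac{2(D-\delta/2)}{\sqrt{T_H}}. \tag{10}$$

*Proof.* By (7), $z|\beta\omega J|\le C_0\sqrt\sigma$, with $C_0$ independent of $R$. If $\sigma\ge C_0^2\varepsilon^2$, both claims follow.

Otherwise, (7) and (8) give

$$\iint|j|+\int|\rho_{gg}-\tilde\rho|\le C\varepsilon,\qquad \int(\rho_{gg}+\rho_{ee})|u|^2\le C, \tag{11}$$

again with $C$ independent of $R$.

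Write $a,a'$ for the values at $\omega$, and put $\operatorname{div}_NV=\sum N_{il}\partial_lV_i$. Expand $F_+\,n\cdot V(q)$ about $q$ and $F_-\,n\cdot V(q'-\varepsilon\omega n)$ about $q'$. Terms odd in $n$ vanish, and (2) and (11) control the remainders. The result is

$$\iint F_+\,n\cdot V(q)=\varepsilon\omega\,a'\int\rho_{gg}\,u\cdot NV+O(\varepsilon^2),$$

$$\iint F_-\,n\cdot V(q)=\varepsilon\omega\int\tilde\rho\,\big[(a'+\beta a)\,u\cdot NV-a\operatorname{div}_NV\big]+O(\varepsilon^2).$$

The square bracket is bounded uniformly in $\varepsilon$. By (11), we may replace $\tilde\rho$ by $\rho_{gg}$.

For $\varepsilon R\le1$, direct calculation gives

$$0\le\varphi-u\cdot NV\le R^2\varepsilon^2|u|^2,\qquad |\operatorname{div}_NV-1|\le\frac{3|q|^2}{R^2+|q|^2}\le\frac{3|u|^2}{R^2}.$$

With $F_0=aP_{gg}$, it follows that

$$\iint j\,n\cdot V=\varepsilon\omega F_0\,(1-\beta\theta+e_R)+O(\varepsilon^2),\qquad |e_R|\le C/R^2 .$$

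Since $\bar F=F_+-j/2$ and $V\cdot NV\le\varphi$, we also have

$$\iint\bar F=F_0+O(\varepsilon),\qquad \iint\bar F\,n\cdot V=O(\varepsilon),\qquad \iint\bar F\,(n\cdot V)^2\le F_0\theta+O(\varepsilon).$$

Now use (6) with

$$\alpha=\varepsilon\beta\omega\Big(\frac z2\operatorname{sgn}J+s\,n\cdot V\Big),\qquad s=\frac{T-\hat\theta}{T_H}\in(-1,1).$$

This gives

$$\sigma-\varepsilon z|\beta\omega J|\ge\varepsilon^2(\beta\omega)^2F_0\Big[2s(T-\theta)-s^2\theta-\frac{z^2}4-\frac C{R^2}\Big]-O(\varepsilon^3). \tag{12}$$

At fixed $s$, the expression $2s(T-\theta)-s^2\theta$ has slope $-s(2+s)$ in $\theta$. We have $s\le0$ when $\theta>T_H$, and $s\ge0$ when $\theta<T_L$. The expression is therefore at least its value at $\hat\theta$, namely

$$s^2(2T_H-\hat\theta)\ge D^2/T_H .$$

Moreover, $D^2/T_H-z^2/4\ge3\delta^2/4T_H$. Choose $R$ so that $C/R^2\le\delta^2/4T_H$. Since $\omega\ge\omega_-$ and $F_0\ge r_{\min}p_*$, the right side of (12) exceeds $c_\delta\varepsilon^2$ for small $\varepsilon$. ∎

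### A state function that divides the loss

Set

$$k=\frac{2(\Delta T-6\delta)}{\sqrt{T_H}},\qquad \mathcal I=[T_L+2\delta,\,T_H-2\delta],\qquad \gamma=\frac\delta{2d},\qquad p_1=p_*e^{-\beta_L\omega_+}.$$

Choose three smooth functions with values in $[0,1]$:

1. $h$, supported in $(-\gamma,\gamma)$ and equal to 1 on $[-\gamma/2,\gamma/2]$;
2. $\chi$, equal to 0 below $-\gamma/2$ and to 1 above $\gamma/2$;
3. $\zeta$, with $\zeta(0)=1$ and $\zeta=0$ on $[p_1,\infty)$.

For $Z=(P,Y)$, let $\Theta=P^{-1/2}YP^{-1/2}$ be the matrix of kinetic temperatures. Define

$$m_\tau=\zeta\big(\operatorname{tr}[P\,h(\Theta-\tau)]\big),\qquad S_\tau=-\operatorname{tr}[\chi(\Theta-\tau)\,P\ln P],$$

$$\Phi(Z)=k\,\frac{\int_{\mathcal I}m_\tau S_\tau\,d\tau}{\int_{\mathcal I}m_\tau\,d\tau}. \tag{13}$$

Thus $S_\tau$ is the entropy of the levels hotter than $\tau$, and $m_\tau$ discards thresholds close to the temperature of any level.

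If $\tau$ is at least $\gamma$ away from every eigenvalue of $\Theta$, then $m_\tau=1$. The denominator of (13) is therefore at least $\Delta T-5\delta$. If $P\ge p_1$ and $\tau$ is within $\gamma/2$ of an eigenvalue, then $m_\tau=0$.

The function $\Phi$ is smooth for $P>0$, invariant under unitary conjugation of $Z$, and independent of $\varepsilon$. It and its first two derivatives are bounded on the compact convex set

$$\mathcal D=\{p_1\le P\le1,\ 0\le Y\le R^2P\}.$$

The same statements hold for the internal entropy $S_P=-\operatorname{tr}P\ln P$.

**Lemma 4.** *If $P\ge p_*$, the contributions of one channel satisfy*

$$\dot S_P=\beta\omega J+O(\sigma),\qquad \dot\Phi=y\,\beta\omega J+O(\sigma)+O(\varepsilon\sqrt\sigma). \tag{14}$$

*The last term is absent when $D<\delta$. The number $y\in[0,k]$ obeys*

$$y\le k\,\frac{(\hat\theta-T_L-2\delta)_+}{\Delta T-5\delta},\qquad k-y\le k\,\frac{(T_H-\hat\theta-2\delta)_+}{\Delta T-5\delta}. \tag{15}$$

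*Proof.* Form $Z^*$ from $Z$ in two steps. Delete all off-diagonal entries in the rows and columns $g,e$. Then replace $(P_{ee},Y_{ee})$ by $e^{-\beta\omega}(P_{gg},Y_{gg})$. The result lies in $\mathcal D$.

By (3) and (7), both $Z-Z^*$ and $\dot Z$ are $O(\sqrt\sigma)$. Hence

$$\dot\Phi=\nabla\Phi(Z^*)\cdot\dot Z+O(\sigma).$$

The point $Z^*$ is unchanged by phase rotations of $g$ or $e$. By unitary invariance, $\nabla\Phi(Z^*)$ has no off-diagonal entries in those rows and columns. All entries of $\dot Z$ outside those rows and columns vanish. So only the $gg$ and $ee$ entries contribute, and they satisfy

$$\dot P_{ee}=-\dot P_{gg}=J,\qquad \dot Y_{gg}+\dot Y_{ee}=\iint j\,[\varphi(q')-\varphi(q)]=O(\varepsilon\sqrt\sigma).$$

At $Z^*$, both levels have kinetic temperature $\theta$, and $\ln(P^*_{gg}/P^*_{ee})=\beta\omega$. Differentiating at $Z^*$ in the direction of these entries gives

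$$\frac d{dt}\operatorname{tr}[P\,h(\Theta-\tau)]=h'(\theta-\tau)\,(\dot Y_{gg}+\dot Y_{ee}).$$

Thus $\dot m_\tau=O(\varepsilon\sqrt\sigma)$. If $D<\delta$, then $\theta$ is more than $\gamma$ away from $\mathcal I$, so $\dot m_\tau=0$ on $\mathcal I$.

Wherever $m_\tau(Z^*)\neq0$, we have $|\theta-\tau|>\gamma/2$. There $\chi$ is locally constant, and $\dot S_\tau=\mathbf 1_{\{\tau<\theta\}}\beta\omega J$. This proves the formula for $\dot\Phi$, with

$$y=k\,\frac{\int_{\mathcal I\cap\{\tau<\theta\}}m_\tau(Z^*)\,d\tau}{\int_{\mathcal I}m_\tau(Z^*)\,d\tau}.$$

The bounds (15) follow from $0\le m_\tau\le1$. The same expansion applied to $S_P$ gives the first formula in (14). ∎

### The total lost work

*Proof of Theorem 1.* We first show that, for small $\varepsilon$, every channel satisfies

$$\sigma+\varepsilon\dot\Phi\ge\begin{cases}\varepsilon k\,\beta_H\omega J&\text{for the hot bath},\\0&\text{for the cold bath}.\end{cases} \tag{16}$$

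Let $x=k-y$ for a hot channel and $x=y$ for a cold one. By (14), the left side of (16) minus the right side is at least

$$\sigma-\varepsilon x|\beta\omega J|-O(\varepsilon\sigma)-O(\varepsilon^2\sqrt\sigma).$$

If $D<\delta$, then $x=0$ by (15), and the last term is absent. The expression is then nonnegative for small $\varepsilon$.

If $D\ge\delta$, then (15) and (10) give

$$\varepsilon x|\beta\omega J|\le\frac{\Delta T-6\delta}{\Delta T-5\delta}\,\sigma,\qquad \varepsilon^2\sqrt\sigma\le\frac{\varepsilon\sigma}{\sqrt{c_\delta}} .$$

The expression is again nonnegative for small $\varepsilon$. This proves (16).

Hamiltonian driving changes none of $S$, $S_P$ and $\Phi$. For a stroke, let $\rho_l=\mathcal U_l\rho\,\mathcal U_l^\dagger$ and $\bar\rho=\sum w_l\rho_l$. Pinsker's inequality for the relative entropy gives

$$\Delta S=\sum_lw_l\,S(\rho_l\|\bar\rho)\ge\frac12\sum_lw_l\|\rho_l-\bar\rho\|_1^2 .$$

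Let $Z_l$ and $\bar Z$ be the corresponding moments. Expand $\Phi(Z_l)=\Phi(Z)$ about $\bar Z$ and average over $l$. The linear terms cancel, so $\Delta\Phi=O(\Delta S)$. Likewise $\Delta S_P=O(\Delta S)$. In particular, $\Delta S+\varepsilon\Delta\Phi\ge0$ for small $\varepsilon$.

Let $U_H$ be the time integral of $\sum\omega J$ over the hot channels. Let $U_L$ be minus the same integral over the cold ones. Sum (16) and (14) over the protocol, include the strokes, and use the boundedness of $\Phi$ and $S_P$:

$$\Sigma\ge\varepsilon k\beta_HU_H-O(\varepsilon),\qquad \beta_HU_H-\beta_LU_L=O(1+\Sigma). \tag{17}$$

The controls do not change $K$, so $W=U_H-U_L-\Delta\operatorname{tr}PH$. The second relation in (17) then gives

$$W=\eta_CU_H+O(1+\Sigma).$$

Substitute this in the first relation, and use $\beta_H/\eta_C=1/\Delta T$ and $\lambda=2\varepsilon T_L/\sqrt{T_H}$:

$$(1+O(\varepsilon))\,T_L\Sigma\ge\Big(1-\frac{6\delta}{\Delta T}\Big)\lambda W-O(\varepsilon).$$

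Choose $\delta<\delta_0\Delta T/6$ and then take $\varepsilon$ small. For $W\ge0$, this inequality and (5) give (9). For $W<0$, (9) follows from (5) and $\Sigma\ge0$. ∎

## Application to the spin-1/2 engine

**Theorem 2.** *For all large $M$ there is an incoherent protocol, using two levels, for which $W\to\infty$ and the ratio $W^{lost}/W$ at the ends of the cycles converges. The limit equals $\lambda(1+o(1))$ as $M\to\infty$.*

*Proof.* Take $\omega_L=\omega_-$ and a number $x>0$, and put $b=\beta_L-\beta_H$. Define $\omega_H$ by

$$\beta_H\omega_H=\beta_L\omega_L-\varepsilon x .$$

For small $\varepsilon$, the gap $\omega_H$ lies in the allowed interval. Consider the following Otto cycle:

1. couple the spin to the hot bath at the gap $\omega_H$ for a long time;
2. lower the gap to $\omega_L$;
3. couple it to the cold bath, with $A=1$, for a short time $t$;
4. restore the gap $\omega_H$.

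Any other levels remain uncoupled. They only multiply all fluxes by the conserved population of the chosen pair.

*Step 1 resets the state.* Let $\pi$ be the hot Gibbs state of the pair, including the motion, normalised to that population. By detailed balance, the generator acting on $\rho/\pi$ is bounded, self-adjoint and nonpositive in $L^2(\pi)$.

A null vector $(f,\tilde f)$ has $f(q)=\tilde f(q+\varepsilon\omega_Hn)$ almost everywhere. So $f$ is invariant under almost all translations $\varepsilon\omega_H(n-n')$. These fill a ball, and the null vector is therefore constant. The spectral theorem gives $\rho/\pi\to1$ in $L^2(\pi)$, which also implies convergence of the energy.

The ratio $\rho/\pi$ is bounded initially and stays bounded over finite times. We may therefore make step 1 of the $i$-th cycle long enough to bring this distance below $1/i$. The heat and work per cycle then converge to their values for an exact reset.

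*Step 3 starts from $\pi$.* At its beginning,

$$F_-=F_+\,e^{\varepsilon x+b\kappa}.$$

Under $\pi$, the moments of $u$ are bounded uniformly in $\varepsilon$, and its covariance tends to $T_H$ times the identity. With $F_0=a(\omega_L)P_{gg}$, equation (2) gives

$$\iint F_+=F_0+O(\varepsilon),\qquad \iint F_+\kappa=O(\varepsilon^2),$$

$$\iint F_+\kappa^2=F_0\varepsilon^2\omega_L^2T_H\,(1+o(1)),\qquad \iint F_+|\kappa|^3=O(\varepsilon^3).$$

Expanding the exponential yields

$$-J=F_0\,\varepsilon x\,(1+o(1)),\qquad -\iint\kappa j=F_0\,b\,\varepsilon^2\omega_L^2T_H\,(1+o(1)). \tag{18}$$

To first order in $t$, one cycle has

$$W=-t(\omega_H-\omega_L)J,\qquad Q_L=-t\Big(\omega_LJ+\iint\kappa j\Big),\qquad Q_H=W+Q_L .$$

Since $\eta_C=T_Lb$, the lost work splits into two parts:

$$W^{lost}=W^{ext}+W^{rec},\qquad W^{ext}=-tT_L\,\varepsilon xJ,\qquad W^{rec}=-tT_L\,b\iint\kappa j .$$

Use (18) and $\omega_H-\omega_L=T_Hb\,\omega_L+O(\varepsilon)$. Taking $t$ sufficiently small for each $M$, we obtain

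$$\frac{W^{lost}}W=\frac{\varepsilon T_L}{T_Hb\,\omega_L}\Big(x+\frac{b^2\omega_L^2T_H}{x}\Big)(1+o(1)). \tag{19}$$

At $x=b\,\omega_L\sqrt{T_H}$, the right side equals $\lambda(1+o(1))$. The limiting work per cycle is positive, so $W\to\infty$. ∎

Define $\eta_{\max}$ as the supremum of $\limsup W/Q_H$ over protocols with $W\to\infty$, in either case of Lemma 1. Theorem 1 gives

$$\eta_{\max}\le\frac{\eta_C}{1+(1-\delta_0)\lambda}$$

for every $\delta_0$ and all sufficiently large $M$. Theorem 2 gives the matching lower bound. This proves (1).

Equation (19) explains the square root. The external loss $W^{ext}$ comes from the mismatch between the temperatures of the spin and of the cold bath. The recoil loss $W^{rec}$ comes from heat leaking through the motion. Reducing the mismatch lowers the first, but it requires more photon exchanges per unit of work and so raises the second. At the optimum the two are equal to leading order. A similar compromise between spectral width and efficiency is known in thermoelectricity [19]; here the width is the molecule's own Doppler width.

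As an illustration, take $T_H=600$ K, $T_L=300$ K and a mass of one atomic unit. The leading term is $\lambda\approx7.5\times10^{-6}$. The relative recoil correction $\hbar\omega/2Mc^2$ considered in [2] is about $2.8\times10^{-11}$ at $\hbar\omega=k_BT_H$, more than five orders of magnitude smaller.

## Conclusions

Recoil generates no entropy in equilibrium. Between two radiation temperatures, however, it imposes a loss that no protocol in the classes studied here can remove. To leading order, the least lost work per unit of delivered work is $2(T_L/T_H)\sqrt{k_BT_H/Mc^2}$. A spin-1/2 Otto cycle attains it. Coherent control of the spin cannot lower it, and neither can incoherent control of additional levels.

The result has three limits of scope.

1. It is asymptotic in $M$, at a fixed number of levels and a fixed spectral range. We have not computed $M_0$.
2. For coherent control of more than two levels, the lower bound on $P(t)$ is a hypothesis that we have not shown to be automatic.
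3. It concerns the master equation (3) for a free molecule in broadband radiation with a common angular pattern. Traps, filters narrower than the Doppler width and velocity-selective controls lie outside this model.

## References

[1] E. Geva, R. Kosloff, J. Chem. Phys. 96, 3054 (1992).

[2] U. Lucia, E. Açıkkalp, Irreversible thermodynamic analysis and application for molecular heat engines, arXiv:1706.01956 (2017).

[3] A. Einstein, Phys. Z. 18, 121 (1917).

[4] K. Sinha, P. W. Milonni, arXiv:2204.11113 (2022).

[5] I. Derényi, R. D. Astumian, Phys. Rev. E 59, R6219 (1999).

[6] T. Hondou, K. Sekimoto, Phys. Rev. E 62, 6021 (2000).

[7] T. Schmiedl, U. Seifert, EPL 81, 20003 (2008).

[8] N. Shiraishi, K. Saito, H. Tasaki, Phys. Rev. Lett. 117, 190601 (2016).

[9] N. Shiraishi, K. Saito, J. Stat. Phys. 174, 433 (2019).

[10] P. Menczel, C. Flindt, K. Brandner, arXiv:2005.12231 (2020).

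[11] M. H. Mohammady, A. Romito, arXiv:1902.09378 (2019).

[12] A. Gabetti, F. Dolcini, D. Girolami, arXiv:2604.10762 (2026).

[13] N. Papadatos, arXiv:2104.06611 (2021).

[14] D. Moustos, O. Abah, arXiv:2508.11554 (2025).

[15] T. Pandit, P. Chattopadhyay, K. Chatterjee, V. Singh, arXiv:2508.14183 (2025).

[16] S. Stenholm, Rev. Mod. Phys. 58, 699 (1986).

[17] H. Spohn, J. Math. Phys. 19, 1227 (1978).

[18] A. Dechant, S.-i. Sasa, J. Stat. Mech. 063209 (2018).

[19] G. D. Mahan, J. O. Sofo, Proc. Natl. Acad. Sci. USA 93, 7436 (1996).
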